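\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\splits}{\rightsquigarrow}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example}{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{On the equational theory of finite Coxeter lattices}
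\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The weak order makes every finite Coxeter group into a lattice. Santocanale and Wehrung asked whether one can decide if a lattice identity holds in all of these lattices, and later showed that one can for symmetric groups. We first characterize the failure of an identity in a lattice of torsion classes by a family of filtered modules. We then apply this to preprojective algebras of type $D$ and answer the question for all finite Coxeter groups: the problem is decidable in polynomial space, and an identity that fails somewhere already fails in exponentially bounded rank.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Bj\"orner \cite{Bj} proved that the weak order on a finite Coxeter group is a lattice. We call these lattices \emph{finite Coxeter lattices}, and refer to an irreducible one by its type. Those of type $A$ are the \emph{permutohedra}. Caspard, Le Conte de Poly-Barbut and Morvan \cite{CLM} showed that every finite Coxeter lattice is bounded, in the sense of McKenzie \cite{McK}.

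A \emph{lattice term} is an expression built from variables using the binary operations $\wedge$ and $\vee$. An identity $p = q$, or an inequality $p \le q$, \emph{holds} in a lattice if it is true under every assignment of the variables. Its \emph{size} is the total number of occurrences of variables in $p$ and $q$. The identities that hold in every member of a class of lattices form the \emph{equational theory} of the class. In 2013, Santocanale and Wehrung \cite[Section 13]{SW13} asked whether the equational theory of permutohedra is decidable, and pointed out that the same question was open for Coxeter lattices:

\begin{problem}[Santocanale--Wehrung]\label{prob:SW}
Is it decidable whether a given lattice identity holds in all finite Coxeter lattices?
\end{problem}

If an identity fails, then a search through the groups will find a counterexample. The difficulty is to know when the search may be stopped.

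In \cite{SW18}, Santocanale and Wehrung solved the problem for permutohedra and for Tamari lattices. They reduced the failure of an identity to a tiling problem on a finite chain, and then applied B\"uchi's decidability theorem for monadic second-order logic. Their result extends to type $B$, since these lattices embed in permutohedra. To our knowledge, type $D$, and with it Problem~\ref{prob:SW}, has remained open. We prove

\begin{theorem}\label{thm:main}
The equational theory of finite Coxeter lattices is decidable in polynomial space. An identity of size $m$ holds in all finite Coxeter lattices if and only if it holds in the five lattices
\[
D_n \ \text{ with } n = 2^{8m^2}, \qquad E_8, \qquad F_4, \qquad H_4, \qquad I_2(m+1).
\]
\end{theorem}

In particular, the variety generated by the finite Coxeter lattices is defined by a recursive set of identities. This answers another question from \cite[Section 13]{SW13}. We also obtain

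\begin{corollary}\label{cor:HS}
It is decidable whether a given finite lattice is a homomorphic image of a sublattice of a finite Coxeter lattice.
\end{corollary}

The appendix proves the analogous decidability result for the Cambrian lattices of all finite types.

Our proof works with modules in place of signed permutations. By a theorem of Mizuno \cite{Mi}, a simply-laced Coxeter lattice is the lattice of torsion classes of a preprojective algebra. In Section~\ref{sec:witness} we define a \emph{witness} for an inequality $p \le q$. This is a family of modules, one for each subterm of $p$ and $q$, related by filtrations and by the vanishing of certain Hom spaces. Witnesses are a module-theoretic counterpart of the nested subdivisions of a chain used in \cite{SW18}, and they make sense over any algebra:

\begin{theorem}\label{thm:witness}
Let $\Lambda$ be a finite-dimensional algebra over a field. The inequality $p \le q$ fails in the lattice of torsion classes of $\Lambda$ if and only if it has a witness over $\Lambda$. In that case it has a witness whose root module is a brick.
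\end{theorem}

In type $D$, a brick has dimension at most $2$ at every vertex of the Dynkin diagram. In Section~\ref{sec:typeD} we show that a witness can then be checked one vertex at a time, with an amount of memory that does not depend on the rank. This gives

\begin{theorem}\label{thm:typeD}
It is decidable in polynomial space whether an inequality $p \le q$ holds in $D_n$ for all $n$. If an inequality of size $m$ fails in some $D_n$, then it fails in some $D_n$ with $n \le 2^{8m^2}$.
\end{theorem}

The other types now cause no difficulty:

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An identity is the conjunction of two inequalities of the same size, and inequalities are preserved by products and sublattices. A reducible Coxeter lattice is the product of its components, so we need only consider irreducible ones.

A standard parabolic subgroup is an interval in weak order \cite{BB}. Thus $A_{n-1}$ and $D_{n-1}$ embed in $D_n$, the lattices $E_6$ and $E_7$ embed in $E_8$, and $H_3$ embeds in $H_4$. The lattice $B_n$ is the sublattice of $A_{2n-1}$ fixed by the diagram automorphism. Finally, $I_2(r)$ consists of a bottom element, a top element, and two mutually incomparable chains of $r-1$ elements. Any $m$ of its elements, together with the top and bottom, form a sublattice that embeds in $I_2(m+1)$.

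Together with Theorem~\ref{thm:typeD}, this proves the second statement. For the first, we use Theorem~\ref{thm:typeD} for type $D$, and run through all assignments in $E_8$, $F_4$, $H_4$ and $I_2(m+1)$, which takes polynomial space.
\end{proof}

\section{Identities in lattices of torsion classes}\label{sec:witness}

In this section we prove Theorem~\ref{thm:witness}, and then recall what we need about preprojective algebras. All modules are finite-dimensional.

\subsection{Torsion classes}\label{subsec:torsion}

Let $\Lambda$ be a finite-dimensional algebra over a field. A \emph{torsion class} is a class of $\Lambda$-modules that contains $0$ and is closed under quotients and extensions. Ordered by inclusion, the torsion classes form a lattice $\tors \Lambda$. For $\cT \in \tors\Lambda$, put
\[
\cT^\perp = \{ Y \mid \Hom(X,Y) = 0 \text{ for all } X \in \cT \}.
\]
This class is closed under submodules and extensions. Both $\cT$ and $\cT^\perp$ are closed under direct sums and summands. Every module $X$ has a submodule $tX \in \cT$ with $X/tX \in \cT^\perp$. A \emph{brick} is a nonzero module whose nonzero endomorphisms are invertible.

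We use the following standard description of the lattice operations; see \cite[Section 3]{DIRRT}. We have $\cT \wedge \cU = \cT \cap \cU$, and $\cT \vee \cU$ consists of the modules having a filtration in which each subquotient lies in $\cT$ or in $\cU$. Dually, $(\cT \vee \cU)^\perp = \cT^\perp \cap \cU^\perp$, and $(\cT \wedge \cU)^\perp$ consists of the modules having a filtration in which each subquotient lies in $\cT^\perp$ or in $\cU^\perp$.

These filtrations can be arbitrarily long. We collect their subquotients into just two modules.

\begin{definition}
We write $X \splits (Y,Z)$ if there are a filtration $0 = X^0 \subseteq X^1 \subseteq \dots \subseteq X^l = X$ by submodules and a partition $\{1,\dots,l\} = I \sqcup J$ such that
\[
Y \cong \bigoplus_{i \in I} X^i/X^{i-1}, \qquad Z \cong \bigoplus_{i \in J} X^i/X^{i-1}.
\]
\end{definition}

Since $\cT$, $\cU$, $\cT^\perp$ and $\cU^\perp$ are closed under direct sums and summands, the description above becomes

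\begin{lemma}\label{lem:operations}
Let $\cT, \cU \in \tors\Lambda$, and let $X$ be a module. Then
\begin{enumerate}[label=(\roman*)]
\item $X \in \cT \wedge \cU$ if and only if $X \in \cT$ and $X \in \cU$;
\item $X \in \cT \vee \cU$ if and only if $X \splits (Y,Z)$ for some $Y \in \cT$ and $Z \in \cU$;
\item $X \in (\cT \vee \cU)^\perp$ if and only if $X \in \cT^\perp$ and $X \in \cU^\perp$;
\item $X \in (\cT \wedge \cU)^\perp$ if and only if $X \splits (Y,Z)$ for some $Y \in \cT^\perp$ and $Z \in \cU^\perp$.
\end{enumerate}
\end{lemma}

The next lemma is also standard (compare \cite[Section 3]{DIRRT}). We include its short proof.

\begin{lemma}\label{lem:brick}
If $\cT \not\subseteq \cU$, then $\cT \cap \cU^\perp$ contains a brick.
\end{lemma}
\begin{proof}
Take $X \in \cT \setminus \cU$. Some quotient of $X$ by a submodule in $\cU$ lies in $\cU^\perp$. This quotient is nonzero and lies in $\cT$. So we may choose a nonzero $B \in \cT \cap \cU^\perp$ of least dimension. The image of an endomorphism of $B$ is both a quotient and a submodule of $B$, so it lies in $\cT \cap \cU^\perp$. Hence it is $0$ or $B$.
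\end{proof}

\subsection{Proof of Theorem~\ref{thm:witness}}\label{subsec:witness}

Fix an inequality $p \le q$ of size $m$. A \emph{node} is an occurrence of a subterm in $p$ or in $q$, and a \emph{leaf} is an occurrence of a variable. There are $m$ leaves and $2m-2$ nodes. A node $\nu$ that is not a leaf is the meet or join of two nodes, which we denote by $\nu'$ and $\nu''$. We call
\begin{itemize}
\item the meets in $p$ and the joins in $q$ \emph{copying nodes};
\item the joins in $p$ and the meets in $q$ \emph{splitting nodes}.
\end{itemize}
A \emph{matched pair} $(\lambda,\mu)$ consists of a leaf $\lambda$ of $p$ and a leaf $\mu$ of $q$ that are occurrences of the same variable. There are at most $m^2/4$ matched pairs.

\begin{definition}\label{def:witness}
A \emph{witness} for $p \le q$ over $\Lambda$ is a family of $\Lambda$-modules $M(\nu)$, indexed by the nodes, such that
\begin{enumerate}[label=(W\arabic*)]
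\item $M(p) \cong M(q) \ne 0$;
\item $M(\nu) \cong M(\nu') \cong M(\nu'')$ for every copying node $\nu$;
\item $M(\nu) \splits (M(\nu'), M(\nu''))$ for every splitting node $\nu$;
\item $\Hom(M(\lambda), M(\mu)) = 0$ for every matched pair $(\lambda,\mu)$.
\end{enumerate}
We call $M(p)$ the \emph{root module} of the witness.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:witness}]
Given an assignment of torsion classes to the variables, write $\cT_\nu$ for the value of the node $\nu$. Consider the following condition on a module $M(\nu)$:
\begin{equation}\label{eqn:member}
M(\nu) \in \cT_\nu \ \text{ if $\nu$ is a node of $p$}, \qquad
M(\nu) \in \cT_\nu^\perp \ \text{ if $\nu$ is a node of $q$}.
\end{equation}

Suppose that $\cT_p \not\subseteq \cT_q$ for some assignment. By Lemma~\ref{lem:brick}, there is a brick $B \in \cT_p \cap \cT_q^\perp$. Put $M(p) = M(q) = B$. Passing from each node $\nu$ to $\nu'$ and $\nu''$, Lemma~\ref{lem:operations} lets us choose the remaining modules so that \eqref{eqn:member}, (W2) and (W3) hold. For a matched pair we have $\cT_\lambda = \cT_\mu$, so \eqref{eqn:member} gives (W4). This is a witness with root module $B$.

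Conversely, suppose that a witness is given. Assign to each variable $x$ the class
\[
\{ X \mid \Hom(X, M(\mu)) = 0 \text{ for every occurrence $\mu$ of $x$ in $q$} \},
\]
which is a torsion class. Then \eqref{eqn:member} holds at the leaves of $q$ by construction, and at the leaves of $p$ by (W4). By (W2), (W3) and Lemma~\ref{lem:operations}, it holds at every node. So $\cT_p \cap \cT_q^\perp$ contains the nonzero module $M(p)$. As $\cT_q \cap \cT_q^\perp$ contains only the zero module, $\cT_p \not\subseteq \cT_q$.
\end{proof}

\begin{example}
Let $P$ be a module of length $2$ that is not semisimple, with socle $S$ and top $S' \not\cong S$. Here is a witness for
\[
x \wedge (y \vee z) \le (x \wedge y) \vee (x \wedge z)
\]
with root module $P$. On the left, use $P \splits (S,S')$ at the node $y \vee z$, so that the leaves $x,y,z$ carry $P,S,S'$. On the right, use $P \splits (S,S')$ at $x \wedge y$ and $P \splits (0,P)$ at $x \wedge z$. Condition (W4) asks that $\Hom(P,S)$, $\Hom(P,0)$, $\Hom(S,S')$ and $\Hom(S',P)$ vanish, and they do.
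\end{example}

\subsection{Preprojective algebras}\label{subsec:preproj}

From now on, the ground field is $k = \FF_2$. Let $\Gamma$ be a finite tree. A \emph{representation} $X$ of $\Gamma$ consists of a finite-dimensional vector space $X_v$ for each vertex $v$, and a linear map $X_{wv} : X_v \to X_w$ for each ordered pair $(v,w)$ of adjacent vertices. In other words, it is a representation of the doubled quiver of $\Gamma$. The relation $\splits$ is defined for representations just as for modules.

Suppose that $\Gamma$ is a simply-laced Dynkin diagram. The modules over its \emph{preprojective algebra} $\Pi(\Gamma)$ are the representations that satisfy
\begin{equation}\label{eqn:preproj}
\sum_{w \text{ adjacent to } v} X_{vw} X_{wv} = 0 \qquad \text{for every vertex } v.
\end{equation}
The usual signs disappear in characteristic $2$. The algebra $\Pi(\Gamma)$ is finite-dimensional. We need the following two results. Both are valid over an arbitrary field, which is the setting of \cite{IRRT} and \cite{DIRRT}.

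\begin{theorem}\label{thm:mizuno}
Let $\Gamma$ be a simply-laced Dynkin diagram.
\begin{enumerate}[label=(\roman*)]
\item \textup{(Mizuno \cite{Mi}; see also \cite[Section 1.4]{DIRRT}.)} The lattice $\tors\Pi(\Gamma)$ is isomorphic to the weak order on the Weyl group of $\Gamma$.
\item \textup{(\cite[Theorem 1.2]{IRRT}.)} Every brick $B$ over $\Pi(\Gamma)$ satisfies $\End(B) = k$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:small}
An inequality fails in the Coxeter lattice $D_n$ if and only if it has a witness over $\Pi(D_n)$. In that case the witness can be chosen with $\dim M(\nu)_v \le 2$ for all nodes $\nu$ and vertices $v$.
\end{corollary}
\begin{proof}
The first statement follows from Theorems~\ref{thm:witness} and~\ref{thm:mizuno}(i), which also allow us to assume that the root module $B$ is a brick. Regard its dimension vector $\beta$ as an element of the root lattice, with the form normalized so that roots have norm $2$. Crawley-Boevey's formula \cite[Lemma 1]{CB}, whose terms are unchanged by extending the ground field, states that
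\[
(\beta,\beta) = 2 \dim \End(B) - \dim \Ext^1(B,B).
\]
By Theorem~\ref{thm:mizuno}(ii), $(\beta,\beta) \le 2$. Hence $\beta$ is a positive root. The coefficients of a root of type $D$ are at most $2$. Finally, (W1)--(W3) imply that $\dim M(\nu)_v \le \dim B_v$ for every node $\nu$.
\end{proof}

\section{Recognizing witnesses in type $D$}\label{sec:typeD}

Conditions (W3) and (W4) are global, in the sense that each refers to the whole Dynkin diagram. In Sections~\ref{subsec:frames} and~\ref{subsec:hom} we replace them by local conditions, using only that the diagram is a tree. We then assemble these conditions into a finite directed graph whose walks describe the witnesses of Corollary~\ref{cor:small}.

Let $\Gamma$ be a finite tree with a distinguished vertex $o$. The \emph{children} of a vertex are its neighbors that are farther from $o$. A \emph{matrix representation} is a representation $X$ in which each $X_v$ is a coordinate space $k^d$.

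\subsection{Filtrations}\label{subsec:frames}

A \emph{total preorder} is a transitive relation $\preceq$ in which any two elements are comparable. We write $e \approx f$ if $e \preceq f \preceq e$, and $e \prec f$ if $e \preceq f$ and $e \not\approx f$.

\begin{definition}\label{def:frame}
Let $X,Y,Z$ be matrix representations of $\Gamma$ with $\dim X_v = \dim Y_v + \dim Z_v$ for all $v$. Let $G = Y \oplus Z$, written with block diagonal matrices, and let $E_v$ be the standard basis of $G_v$. A \emph{frame} for $(X,Y,Z)$ consists of an isomorphism $g_v : G_v \to X_v$ and a total preorder $\preceq_v$ on $E_v$ for each vertex $v$, such that every edge satisfies the following \emph{frame condition}.

For the edge $\{u,v\}$, there is a total preorder $\preceq$ on $E_u \sqcup E_v$ that restricts to $\preceq_u$ and $\preceq_v$ and has these properties. For $e \in E_u$ and $f \in E_v$, with $A = g_v^{-1} X_{vu}\, g_u$,
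\begin{enumerate}[label=(F\arabic*)]
\item $A_{fe} = 0$ if $e \prec f$;
\item $(G_{vu})_{fe} = A_{fe}$ if $e \approx f$, and $(G_{vu})_{fe} = 0$ otherwise;
\end{enumerate}
and the same holds, for the same $\preceq$, with $u$ and $v$ interchanged.
\end{definition}

\begin{lemma}\label{lem:frame}
Let $X$ be a matrix representation of $\Gamma$.
\begin{enumerate}[label=(\roman*)]
\item If $X \splits (Y,Z)$, then $Y$ and $Z$ are isomorphic to matrix representations $Y'$ and $Z'$ such that $(X,Y',Z')$ has a frame.
\item If $(X,Y,Z)$ has a frame, then $X \splits (Y,Z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), take a filtration $(X^i)$ and a partition as in the definition of $\splits$. Choose a basis of each $(X^i/X^{i-1})_v$, and let $Y'$ and $Z'$ be the two direct sums of subquotients, written in these bases. If $e \in E_v$ belongs to the $i$th subquotient, put $h(e) = i$ and let $g_v(e)$ be a lift of $e$ to $X^i_v$. Define all the preorders by comparing values of $h$. Then (F1) holds because each $X^i$ is a subrepresentation, and (F2) holds because $G$ is the direct sum of the subquotients.

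For (ii), fix a preorder for each edge as in the frame condition. We first construct a function $h : \bigsqcup_v E_v \to \QQ$ that induces all of these preorders. Choose $h$ on $E_o$ so that it induces $\preceq_o$. Suppose that $h$ has been defined on $E_v$ and induces $\preceq_v$, and let $u$ be a child of $v$. The preorder on $E_u \sqcup E_v$ restricts to $\preceq_v$. Since $\QQ$ is dense and has no endpoints, we can extend $h$ to $E_u$ so that it induces this preorder, and in particular $\preceq_u$. As $\Gamma$ is a tree, each vertex is treated exactly once, and $h$ is well defined.

Let $t_1 < \dots < t_l$ be the values of $h$. Let $X^i_v$ be the span of the vectors $g_v(e)$ with $e \in E_v$ and $h(e) \le t_i$, and put $X^0 = 0$. By (F1), each $X^i$ is a subrepresentation of $X$. Let $G^i$ be spanned by the basis vectors of $G$ on which $h$ equals $t_i$. By (F2), $G$ is the direct sum of the subrepresentations $G^i$, and the maps $g_v$ induce an isomorphism $G^i \cong X^i/X^{i-1}$.

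The matrices of $G = Y \oplus Z$ are block diagonal. Therefore $G^i = Y^i \oplus Z^i$, where $Y^i$ and $Z^i$ are spanned by the basis vectors of $G^i$ that belong to $Y$ and to $Z$ respectively. Moreover, $Y = \bigoplus_i Y^i$ and $Z = \bigoplus_i Z^i$. Inserting the preimage of $Y^i$ between $X^{i-1}$ and $X^i$ gives a filtration which shows that $X \splits (Y,Z)$.
\end{proof}

\subsection{Vanishing of homomorphisms}\label{subsec:hom}

Let $X$ and $Y$ be representations of $\Gamma$. For adjacent vertices $u$ and $v$, we call linear maps $\varphi_u : X_u \to Y_u$ and $\varphi_v : X_v \to Y_v$ \emph{compatible} if
\[
\varphi_v X_{vu} = Y_{vu} \varphi_u \qquad \text{and} \qquad \varphi_u X_{uv} = Y_{uv} \varphi_v .
\]
A homomorphism $X \to Y$ is a family $(\varphi_v)$ that is compatible along every edge.

\begin{lemma}\label{lem:hom}
We have $\Hom(X,Y) = 0$ if and only if there are subspaces $R_v \subseteq \Hom_k(X_v,Y_v)$ such that $R_o = 0$ and every vertex $v$ satisfies the following two conditions.
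\begin{enumerate}[label=(H\arabic*)]
\item If $\varphi_v \in \Hom_k(X_v,Y_v)$ is compatible with some element of $R_u$ for every child $u$ of $v$, then $\varphi_v \in R_v$.
\item If $u$ is a child of $v$ and $\varphi_u \in R_u$ is compatible with the zero map $X_v \to Y_v$, then $\varphi_u = 0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that such subspaces exist, and let $\varphi : X \to Y$ be a homomorphism. By (H1) and induction towards $o$, we have $\varphi_v \in R_v$ for all $v$. In particular $\varphi_o = 0$. By (H2) and induction away from $o$, we have $\varphi_v = 0$ for all $v$.

Now suppose that $\Hom(X,Y) = 0$. Let $\Gamma_v$ be the subtree consisting of $v$ and its descendants. Let $R_v$ be the space of components $\varphi_v$ of homomorphisms $X|_{\Gamma_v} \to Y|_{\Gamma_v}$. Then $R_o = 0$. The subtrees $\Gamma_u$ belonging to distinct children of $v$ are disjoint and have no edges between them. So homomorphisms on them can be glued to a compatible $\varphi_v$, which gives (H1).

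For (H2), extend $\varphi_u$ to a homomorphism on $\Gamma_u$, and then extend it by zero to all of $\Gamma$. The only edge leaving $\Gamma_u$ is $\{u,v\}$, and the extension is compatible along this edge by hypothesis. It is therefore a homomorphism $X \to Y$, so it vanishes.
\end{proof}

\subsection{Labels}\label{subsec:labels}

Fix an inequality $p \le q$ of size $m$. A label records the information about a witness that is located at a single vertex.

\begin{definition}\label{def:label}
A \emph{label} consists of
\begin{enumerate}[label=(\alph*)]
\item a number $d(\nu) \in \{0,1,2\}$ for each node $\nu$, such that $d(p) = d(q)$, $d(\nu) = d(\nu') = d(\nu'')$ at copying nodes, and $d(\nu) = d(\nu') + d(\nu'')$ at splitting nodes;
\item for each splitting node $\nu$, a matrix $g(\nu) \in \GL_{d(\nu)}(k)$ and a total preorder on $\{1,\dots,d(\nu)\}$;
\item for each matched pair $(\lambda,\mu)$, a subspace $R(\lambda,\mu)$ of the space of $d(\mu) \times d(\lambda)$ matrices;
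\item a $d(p) \times d(p)$ matrix $c$ and a bit $\varepsilon$.
\end{enumerate}
The label is \emph{final} if $c = 0$, $\varepsilon = 1$, and every $R(\lambda,\mu)$ is zero.
\end{definition}

The matrix $c$ will hold a partial sum of the relation \eqref{eqn:preproj}, and the bit $\varepsilon$ will record whether the root module has been nonzero so far.

Suppose that a vertex $v$ and its children carry labels. We distinguish the entries of these labels by subscripts. We say that the label of $v$ \emph{follows} the labels of its children if one can choose, for every node $\nu$ and every child $u$, a $d_v(\nu) \times d_u(\nu)$ matrix $M(\nu)_{vu}$ and a $d_u(\nu) \times d_v(\nu)$ matrix $M(\nu)_{uv}$ such that
\begin{enumerate}[label=(L\arabic*)]
\item the matrices of $p$ and $q$ agree, and the matrices of each copying node $\nu$ agree with those of $\nu'$ and $\nu''$;
\item for each splitting node $\nu$ and each child $u$, the data (b) satisfy the frame condition on the edge $\{u,v\}$ for $(M(\nu), M(\nu'), M(\nu''))$;
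\item for each matched pair $(\lambda,\mu)$, the data (c) satisfy (H1) and (H2) at $v$ for $X = M(\lambda)$ and $Y = M(\mu)$;
\item $c_v = \sum_u M(p)_{vu} M(p)_{uv}$, where the sum is over the children of $v$, and $c_u + M(p)_{uv} M(p)_{vu} = 0$ for each child $u$;
\item $\varepsilon_v = 1$ if and only if $d_v(p) > 0$ or $\varepsilon_u = 1$ for some child $u$.
\end{enumerate}
Whether this is possible depends only on the labels involved. The definition includes the case in which $v$ has no children.

For $n \ge 3$, number the vertices of the diagram $D_n$ so that its edges are
\[
\{1,3\},\ \{2,3\},\ \{3,4\},\ \{4,5\},\ \dots,\ \{n-1,n\},
\]
and take $o = n$. Here $D_3 = A_3$. Vertices $1$ and $2$ have no children, vertex $3$ has the children $1$ and $2$, and each vertex $v \ge 4$ has the single child $v-1$.

\begin{proposition}\label{prop:labels}
The inequality $p \le q$ fails in $D_n$ if and only if the vertices of the diagram can be labeled so that each label follows the labels of the children, and the label of $n$ is final.
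\end{proposition}
\begin{proof}
Suppose that the inequality fails, and take a witness as in Corollary~\ref{cor:small}. The conditions (W1)--(W4) are unaffected by replacing modules with isomorphic ones. Choose bases for the root module, and use the same matrices for $M(p)$ and $M(q)$. Then pass from each node $\nu$ to $\nu'$ and $\nu''$. At a copying node, keep the same matrices. At a splitting node, use Lemma~\ref{lem:frame}(i) to choose matrices for $M(\nu')$ and $M(\nu'')$ together with a frame.

The dimensions and the frames provide the data (a) and (b), and they satisfy (L1) and (L2). Lemma~\ref{lem:hom} provides the data (c), which satisfy (L3) and vanish at $n$. Define $c_v$ by the first equation in (L4), and define $\varepsilon_v$ by (L5). The second equation in (L4) is then the relation \eqref{eqn:preproj} at $u$, and the relation at $n$ says that $c_n = 0$. Since $M(p) \ne 0$, we have $\varepsilon_n = 1$.

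Conversely, suppose that such a labeling is given. At every vertex, choose matrices satisfying (L1)--(L5). Each edge joins exactly one vertex to its child, so these matrices define a representation $M(\nu)$ for every node $\nu$. By (L4) and $c_n = 0$, the representation $M(p)$ satisfies \eqref{eqn:preproj}. By (L5) and $\varepsilon_n = 1$, it is nonzero. Thus (L1) gives (W1) and (W2). By Lemma~\ref{lem:frame}(ii), (L2) gives (W3). By Lemma~\ref{lem:hom}, (L3) and the finality of the last label give (W4).

It remains to see that every $M(\nu)$ is a $\Pi(D_n)$-module. This follows from (W1)--(W3), because the relations \eqref{eqn:preproj} pass to subquotients and direct sums. We have therefore found a witness, and the inequality fails by Corollary~\ref{cor:small}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:typeD}}\label{subsec:algorithm}

Form a directed graph whose vertices are the labels. It has an arrow $\rho \to \rho'$ when the label $\rho'$, placed at a vertex with a single child labeled $\rho$, follows $\rho$. Call a label \emph{initial} if it follows a pair of labels, each of which follows the empty list. By Proposition~\ref{prop:labels}, the inequality fails in $D_n$ if and only if this graph has a walk of length $n-3$ from an initial label to a final label. The graph does not depend on $n$.

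We bound the number $N$ of labels. At each node there are at most $3$ choices of dimension, at most $|\GL_2(\FF_2)| = 6$ choices of matrix, and at most $3$ total preorders. For each matched pair there are at most $67$ choices, this being the number of subspaces of $\FF_2^4$. There are at most $16$ choices of $c$, and $2$ choices of $\varepsilon$. Hence
\[
N \le 32 \cdot 54^{2m-2} \cdot 67^{m^2/4}.
\]
If there is a walk from an initial label to a final one, then a shortest such walk visits at most $N$ labels. So the inequality fails in some $D_n$ with
\[
n \le N + 2 \le 54^{2m} \cdot 67^{m^2/4} \le 2^{12m + 2m^2} \le 2^{8m^2},
\]
where the last step uses $m \ge 2$.

For the algorithm, we do not write down the graph. A label can be stored in $O(m^2)$ bits. To verify that a label follows a list of at most two labels, we guess the matrices $M(\nu)_{vu}$ and $M(\nu)_{uv}$ and the preorders on the edges, and check (L1)--(L5). This takes polynomial time, as there are $O(m^2)$ conditions, each involving a bounded amount of data over $\FF_2$.

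A nondeterministic machine can therefore guess an initial label and follow arrows, keeping only the current label, and accept when it reaches a final one. It uses polynomial space, and it has an accepting run exactly when the inequality fails in some $D_n$. By Savitch's theorem \cite{Sa}, the problem is decidable deterministically in polynomial space. \qed

\subsection{Proof of Corollary~\ref{cor:HS}}

Let $L$ be a finite lattice, and let $h : F \to L$ be a surjective homomorphism from a finitely generated free lattice. The lattice $L$ is \emph{bounded} if each fiber $h^{-1}(a)$ has a least element $\beta(a)$ and a greatest element $\alpha(a)$. We use the following facts from \cite{McK} and \cite[Chapter II]{FJN}. Boundedness does not depend on $h$, and it is decidable. When it holds, terms for $\alpha(a)$ and $\beta(a)$ can be computed. Sublattices and homomorphic images of finite bounded lattices are bounded. The argument below is the standard one behind McKenzie's splitting identities.

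Finite Coxeter lattices are bounded \cite{CLM}, so the answer is negative if $L$ is not bounded. Assume that $L$ is bounded. We claim that $L$ is a homomorphic image of a sublattice of a finite Coxeter lattice if and only if
\begin{equation}\label{eqn:splitting}
\text{for all $a \not\le b$ in $L$, the inequality $\beta(a) \le \alpha(b)$ fails in some finite Coxeter lattice.}
\end{equation}
Since $p \le q$ is equivalent to the identity $p \vee q = q$, Theorem~\ref{thm:main} decides \eqref{eqn:splitting}.

The inequalities in \eqref{eqn:splitting} fail in $L$ under the assignment $h$, so the condition is necessary. Conversely, suppose that it holds. For each pair $a \not\le b$, choose a finite Coxeter lattice $W_{ab}$ and a homomorphism $f_{ab} : F \to W_{ab}$ with $f_{ab}(\beta(a)) \not\le f_{ab}(\alpha(b))$. The product $W$ of the $W_{ab}$ is again a finite Coxeter lattice. Let $f : F \to W$ be the product of the maps $f_{ab}$.

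If $f(s) \le f(t)$, then
\[
f(\beta(h(s))) \le f(s) \le f(t) \le f(\alpha(h(t))),
\]
which forces $h(s) \le h(t)$ by the choice of $f$. Hence $h$ factors through $f$, and $L$ is a homomorphic image of the sublattice $f(F)$ of $W$. \qed

\section{Further directions}

The proof uses two features of type $D$: the diagrams are paths apart from a bounded piece, and the bricks have bounded dimension at each vertex. For affine diagrams the coefficients of roots are unbounded, so the labels of Section~\ref{subsec:labels} no longer suffice. Intervals in the weak order of an infinite Coxeter group are still finite lattices, and one may ask:

\begin{problem}
Is it decidable whether a lattice identity holds in every weak order interval of every affine Weyl group? What about arbitrary Coxeter groups?
\end{problem}

We have also not tried to optimize the bound on the rank. The quadratic term in its exponent comes from the subspaces $R(\lambda,\mu)$, one for each matched pair.

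\begin{problem}
Can the bound $2^{8m^2}$ in Theorem~\ref{thm:typeD} be replaced by $2^{O(m)}$?
\end{problem}

\appendix
\section*{Appendix: Cambrian lattices}

Reading \cite{Re} attached to each orientation of a finite Coxeter diagram a quotient of the weak order, called a \emph{Cambrian lattice}. Santocanale and Wehrung \cite{SW13} showed that each permutohedron is a subdirect product of Cambrian lattices of type $A$. These two classes therefore have the same equational theory, which is decidable by \cite{SW18}. One additional local condition lets our algorithm treat the other types.

\begin{theorem*}
The equational theory of the Cambrian lattices of all finite Coxeter groups is decidable in polynomial space.
\end{theorem*}
\begin{proof}
If $Q$ is an orientation of a simply-laced Dynkin diagram $\Gamma$, then $\tors kQ$ is a Cambrian lattice of type $\Gamma$, and every Cambrian lattice of this type arises in this way. This is due to Ingalls and Thomas \cite{IT}; see \cite{DIRRT} for arbitrary fields. The $kQ$-modules are the representations of $\Gamma$ in which every arrow outside $Q$ acts by zero. They satisfy \eqref{eqn:preproj}, and they are closed under subquotients and direct sums. In particular, a brick over $kQ$ is a brick over $\Pi(\Gamma)$.

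In type $D$, add to the list (L1)--(L5) the condition
\begin{enumerate}
\item[(L6)] for each child $u$, at least one of $M(p)_{uv}$ and $M(p)_{vu}$ is zero.
\end{enumerate}
This holds at every vertex exactly when the root module is a $kQ$-module for some orientation $Q$. In that case all the modules of the witness are $kQ$-modules. Apply Theorem~\ref{thm:witness} to $kQ$. The proofs of Corollary~\ref{cor:small} and Proposition~\ref{prop:labels} then show that the modified labelings exist if and only if $p \le q$ fails in some Cambrian lattice of type $D_n$. The algorithm of Section~\ref{subsec:algorithm} applies unchanged.

If $Q'$ is a full subquiver of $Q$, then $\tors kQ'$ is the interval of $\tors kQ$ below the class of all modules supported on $Q'$. So every Cambrian lattice of type $A$ embeds in one of type $D$. A Cambrian lattice of type $B$ is a quotient of a sublattice of a permutohedron, so it satisfies every identity that holds in all Cambrian lattices of type $A$. A Cambrian lattice of type $I_2(r)$ consists of a bottom, a top, and two mutually incomparable chains with $1$ and $r-1$ elements. As in the proof of Theorem~\ref{thm:main}, it suffices to test $r = m+1$. Only finitely many irreducible Cambrian lattices remain, and the reducible ones are products of irreducible ones.
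\end{proof}

\end{document}
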